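\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cond}{Condition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\var{\mathrm{Var}}
\def\cov{\mathrm{Cov}}
\def\tr{\mathrm{tr}}
\def\MST{\mathrm{MS}_T}
\def\MSE{\mathrm{MS}_E}
\def\SST{\mathrm{SS}_T}
\def\SSE{\mathrm{SS}_E}
\def\obs{\mathrm{obs}}

\title{Testing Neyman's null hypothesis in Latin square designs using the potential outcomes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization theory for the analysis of variance of a Latin square is developed without assuming additivity. It answers, for squares of growing order $t$, the question over which Neyman and Fisher disagreed in 1935: how can the equality of average treatment effects be tested? The limiting distribution of the $F$ statistic is obtained for arbitrary squares, and for arbitrary potential outcomes with bounded moments. Under Neyman's null hypothesis the limiting level of the $F$ test can be arbitrarily close to $1/2$. A corrected test is shown to be asymptotically valid under that hypothesis, exact under Fisher's sharp null when referred to its randomization distribution, and asymptotically most powerful against a family of Gaussian alternatives. For each fixed $t\ge4$, the smallest inflation that makes an estimate of error conservative is shown to be exactly $(t-2)/(t-3)$.
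\end{abstract}

{\small \textbf{\emph{Keywords:} Latin Squares, Potential Outcomes, Neyman--Fisher Controversy, Randomization Inference.}}

\section{Introduction}

A Latin square of order $t$ allocates $t$ treatments to $t^2$ units arranged in rows and columns, so that each treatment occurs once in every row and once in every column. The standard analysis compares the treatment mean square with the residual mean square by an $F$ test. Neyman (1935) asked whether this test is valid when treatment effects vary across units but all treatments have the same \emph{average} potential outcome. He argued that it is not. Fisher replied that the test is meant for the sharper hypothesis that no unit is affected by treatment.

The later literature on this question consists mainly of low-order moments and numerical examples. To our knowledge, it leaves the following problems open:
\begin{enumerate}
\item No limit theorem for the $F$ statistic under Latin square randomization has been proved, even under Fisher's hypothesis. The level of the test is therefore unknown.
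\item No replacement for the $F$ test is known to be valid under Neyman's hypothesis.
\item The residual mean square can underestimate the error. It is not known whether some other estimator avoids this defect at no cost when additivity holds.
\end{enumerate}

In this article we solve the first two problems as $t\to\infty$, and the third for every $t\ge3$. We start from the idea of Dasgupta, Pillai and Rubin (2012). They regard the complete table of potential outcomes of a $2^K$ experiment as the object of inference, resolve it into orthogonal factorial contrasts, and express the randomization variances through those contrasts. A Latin square reveals a random $1/t$ fraction of a complete $t\times t\times t$ table, so the same viewpoint applies. We carry it from the second moments to all moments. Because interaction contrasts sum to zero along rows and columns, only two kinds of configurations of cells contribute in the limit, whatever square is used.

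Section 2 reviews earlier work, and Section 3 sets up the decomposition and the randomization. Section 4 gives the optimal estimate of error and the limiting distribution of $F$. Section 5 presents the corrected test, and Section 6 bounds the power of all valid tests. Section 7 contains an example and Section 8 concludes. All proofs are in the Appendix.

\section{A brief review of the controversy and of later work}

Neyman (1935) based his argument on a comparison of expected mean squares. Welch (1937) computed two randomization moments of the variance ratio under Fisher's hypothesis, and found that the second depends on the structure of the square. Wilk and Kempthorne (1957) derived the expected mean squares under non-additivity from the decomposition that we use in Section 3; see also Cox (1958). The closest predecessor of this article is Sabbaghi and Rubin (2014). They corrected Neyman's formulas and showed by examples that a comparison of expected mean squares does not determine the Type I error.

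Much more is known for other designs. For completely randomized experiments, Ding and Dasgupta (2018) found the behavior of $F$ under Neyman's hypothesis and gave a valid studentized test. Wu and Ding (2021) extended that approach, and Shi and Ding (2022) allowed a growing number of treatments. Conservative variance estimation in general designs is studied by Mukerjee, Dasgupta and Rubin (2018) and by Chattopadhyay and Imbens (2024). In one-way layouts with independent errors and many treatments, the effect of unequal variances on $F$ is known from Akritas and Papadatos (2004).

The limit theorems in these papers concern complete or stratified randomization, or independent errors. In a Latin square the treatment totals are tied together by three permutations acting on an arbitrary combinatorial structure. Loh (1996) proved a central limit theorem for \emph{linear} statistics under this randomization. The treatment sum of squares is a degenerate quadratic statistic and needs a different argument.

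\section{The Latin square as a fraction of a three-factor table}

\subsection{Factorial decomposition of the potential outcomes}

Let $t\ge3$, and let $Y_{ijk}$ be the fixed potential outcome of the unit in row $i$ and column $j$ under treatment $k$. We assume no interference and, unlike Neyman, include no separate technical errors. Write
\[
Y_{ijk}=\mu+r_i+c_j+\tau_k+A_{ij}+B_{ik}+C_{jk}+D_{ijk},
\]
where every term except $\mu$ sums to zero over each of its indices. \emph{Neyman's null hypothesis} is that $\tau_k=0$ for all $k$. The table is \emph{additive} if $B$, $C$ and $D$ vanish. \emph{Fisher's null hypothesis} is that both statements hold. Define
\[
e_{ijk}=A_{ij}+D_{ijk},\qquad f_{ijk}=e_{ijk}+B_{ik}+C_{jk}.
\]
The $t\times t$ matrix $e_k=(e_{ijk})_{i,j}$ consists of the potential outcomes for treatment $k$ with their row and column means removed.

For an array $g$, let $|g|^2$ be the sum of its squared entries, and let $\|g\|_q^q$ be the \emph{average} of the $q$th powers of their absolute values. Put $\sigma_A^2=|A|^2/(t-1)^2$, define $\sigma_B^2$ and $\sigma_C^2$ in the same way, and put $\sigma_D^2=|D|^2/(t-1)^3$.

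\subsection{Randomization, observed outcomes and mean squares}

The experimenter takes any \emph{base square} and permutes its rows, columns and symbols by three independent uniform permutations. The result assigns treatment $L(i,j)$ to cell $(i,j)$. Our results hold for every base square, and hence also conditionally on a random one. This covers a uniform draw from all Latin squares of order $t$.

For a table $g$, let $g^{\obs}_{ij}=g_{ijL(i,j)}$. The data are $L$ and $y=Y^{\obs}$. Let $\hat Y_k$ be the mean observed outcome under treatment $k$. Then
\[
\hat Y_k=\mu+\tau_k+U_k/t,\qquad U_k=\sum_{(i,j):L(i,j)=k}e_{ijk}.
\]
The residuals are $R_{ij}=y_{ij}-\bar y_{i\cdot}-\bar y_{\cdot j}-\hat Y_{L(i,j)}+2\bar y$. The sums of squares and mean squares are
\[
\SST=t\sum_k(\hat Y_k-\bar y)^2,\quad \SSE=|R|^2,\quad \MST=\frac{\SST}{t-1},\quad \MSE=\frac{\SSE}{(t-1)(t-2)}.
\]
Fix $0<\alpha<1/2$. The $F$ test rejects if $\MST>F_\alpha\MSE$, where $F_\alpha$ is the upper $\alpha$ point of the $F$ distribution with $t-1$ and $(t-1)(t-2)$ degrees of freedom. We write $\Phi$ for the standard normal distribution function and $z_\alpha$ for its upper $\alpha$ point.

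The next two lemmas are classical; the second is due to Wilk and Kempthorne (1957). Short proofs are included for completeness.

\begin{lemma}\label{lem:cov}
We have $\E U_k=0$ and
\[
\cov(U_k,U_l)=\frac{t\,1\{k=l\}-1}{(t-1)^2}\,\langle e_k,e_l\rangle .
\]
For any table $g$ with three-factor interaction $D^g$, the total $\sum_{i,j}g^{\obs}_{ij}$ has mean $t^{-1}\sum_{i,j,k}g_{ijk}$ and variance $t|D^g|^2/(t-1)^2\le t|g|^2/(t-1)^2$.
\end{lemma}

\begin{lemma}\label{lem:ems}
Let $V=\sigma_A^2+(1-2/t)\sigma_D^2$. Then
\[
\E\,\MST=V+\frac{t}{t-1}\sum_k\tau_k^2,\qquad
\E\,\MSE=\sigma_A^2+\sigma_B^2+\sigma_C^2+(1-3/t)\sigma_D^2 .
\]
\end{lemma}

The quantity $V$ is the true error variance of the experiment, in the sense that $2V/t$ is the average of $\var(\hat Y_k-\hat Y_l)$ over all pairs of treatments.

\section{Neymanian inference for Latin squares}

\subsection{The estimate of error}

In a completely randomized experiment, Neyman's variance estimator is conservative for every table and unbiased for additive tables. Our first result shows that no estimator has both properties in a Latin square, and it finds the best compromise.

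\begin{thm}\label{thm:error}
Let $t\ge4$ and $\kappa_t=(t-2)/(t-3)$.
\begin{enumerate}
\item[(i)] $\E(\kappa_t\MSE)\ge V$ for every table, and $\E(\kappa_t\MSE)=\kappa_tV$ for every additive table.
\item[(ii)] Let $\hat V\ge0$ be any measurable function of the data. If $\E\hat V\ge V$ for every table and $\E\hat V\le\kappa V$ for every additive table, then $\kappa\ge\kappa_t$.
\end{enumerate}
For $t=3$, no estimator satisfies the two conditions in (ii) with a finite $\kappa$.
\end{thm}

Part (i) is immediate from Lemma \ref{lem:ems}, and the content of the theorem is part (ii). The optimal repair is to divide $\SSE$ by $(t-1)(t-3)$ in place of $(t-1)(t-2)$.

\subsection{The distribution of the $F$ statistic}

We now consider any sequence of tables and base squares with $t\to\infty$. Define
\[
s_k=\frac{|e_k|^2}{t^2},\qquad \bar s=\frac1t\sum_ks_k,\qquad
\beta=\frac{|B|^2+|C|^2}{t^2},\qquad \delta=\sqrt t\sum_k\tau_k^2 .
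\]

\begin{cond}\label{cond}
For each $q\ge1$, $\|f\|_q$ is bounded as $t\to\infty$. Also, $\liminf\bar s>0$.
\end{cond}

The row and column effects are unrestricted. Some control of outliers is needed, as the following table shows. Set all potential outcomes to zero except those of treatment 1, which equal $t^2-1$ in one cell and $-1$ elsewhere. Neyman's null holds, yet $\MST>0=\MSE$ with probability $1-1/t$.

The limit depends on the base square through one number. An \emph{intercalate} is a $2\times2$ Latin subsquare. The number $I$ of intercalates is unchanged by the randomization. Each cell lies in at most $t-1$ of them, so $\iota=4I/t^3$ lies in $[0,1]$. Let
\begin{equation}\label{eq:v}
v=\frac2t\sum_ks_k^2+2\iota\psi,\qquad
\psi=\frac1{t^6}\sum_{k,l}\tr\big(e_ke_l'e_ke_l'\big),
\end{equation}
where a prime on a matrix denotes its transpose.

\begin{thm}\label{thm:clt}
For every table and base square, $t^{-1}\sum_ks_k^2\le v\le4t^{-1}\sum_ks_k^2$. If Condition \ref{cond} holds and $\delta$ is bounded, then $\MSE=\bar s+\beta+O_P(1/t)$ and
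\[
\frac{\sqrt t\,(\MST-\MSE)-\delta+\sqrt t\,\beta}{\sqrt v}\ \longrightarrow\ N(0,1)
\quad\text{in distribution.}
\]
Consequently, the $F$ test rejects with probability
\begin{equation}\label{eq:level}
\Phi\left(\frac{\delta-\sqrt t\,\beta-\sqrt2\,z_\alpha(\bar s+\beta)}{\sqrt v}\right)+o(1).
\end{equation}
\end{thm}

Specializing (\ref{eq:level}) to the two null hypotheses gives the following corollaries.

\begin{cor}\label{cor:neyman}
Fix any sequence of base squares. Over all sequences of tables that satisfy Condition \ref{cond} and Neyman's null, the supremum of the limiting level of the $F$ test is $1/2$.
\end{cor}

\begin{cor}\label{cor:fisher}
Under Condition \ref{cond} and Fisher's null, the level of the $F$ test is
\[
\Phi\big(-z_\alpha/\sqrt{1+\iota\omega}\,\big)+o(1),\qquad \omega=\tr\{(AA')^2\}/|A|^4\in(0,1].
\]
It therefore tends to $\alpha$ if and only if $\iota\omega\to0$.
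\end{cor}

A cyclic square has at most $t^2/4$ intercalates. A uniformly random Latin square has $(1+o(1))t^2/4$ of them with probability tending to one (Kwan, Sah and Sawhney 2022). In both cases $\iota\to0$, and Fisher's test is valid for Fisher's hypothesis. The addition table of the group $\{0,1\}^K$, however, has $\iota=1-1/t$. With that base square the test can fail even under the sharp null.

Neyman's conclusion is also correct, but in large squares the bias of the mean squares is not the reason. The possible downward bias of $\MSE$ is of order $1/t$, whereas $\MST$ fluctuates on the scale $t^{-1/2}$. The excess rejections come from unequal $s_k$ and from intercalates.

\section{A corrected test and its Fisherian version}

Both terms of (\ref{eq:v}) have sample analogues. Writing $u$ and $u'$ for cells, define
\[
\hat v=\frac2{t^3}\sum_{\substack{(u,u'):\,u\ne u'\\ L(u)=L(u')}}R_u^2R_{u'}^2
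+\frac8{t^3}\sum_{\text{intercalates } H\text{ of }L}\ \prod_{u\in H}R_u,
\qquad
Z=\frac{\sqrt t\,(\MST-\MSE)}{\sqrt{\hat v}},
\]
with $Z=0$ if $\hat v\le0$. The \emph{corrected test} rejects if $Z>z_\alpha$.

Its \emph{Fisherian version} holds $y$ fixed and recomputes $Z$ under fresh randomizations of the base square. It rejects if the probability of a value at least as large as the observed one is at most $\alpha$. Studentizing a randomization test to protect a weak null hypothesis is an established device (Chung and Romano 2013; Ding and Dasgupta 2018). What is new here is the variance that has to be estimated.

\begin{thm}\label{thm:test}
Suppose that Condition \ref{cond} holds and $\delta$ is bounded. The corrected test and its Fisherian version both reject with probability
\begin{equation}\label{eq:power}
\Phi\left(\frac{\delta-\sqrt t\,\beta}{\sqrt v}-z_\alpha\right)+o(1).
\end{equation}
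Under Neyman's null this is at most $\alpha+o(1)$, and it equals $\alpha+o(1)$ if $\sqrt t\,\beta\to0$. Under Fisher's null, the Fisherian version has level at most $\alpha$ for every $t$.
\end{thm}

For additive tables with $\iota\omega\to0$, we have $\beta=0$ and $v=2\bar s^2+o(1)$, so (\ref{eq:power}) agrees with (\ref{eq:level}). The correction thus costs no power in the setting for which the $F$ test was designed. Rerandomizing $F$ itself would not be enough. When $\iota\to0$, the proof shows that the randomization test based on $F$ also has rejection probability (\ref{eq:level}).

\section{A Bayesian bound on the power of valid tests}

The term $\sqrt t\,\beta$ in (\ref{eq:power}) shows that interactions of treatments with rows or columns reduce power. We now show that every valid test suffers this loss. Call a sequence of tests \emph{valid} if its rejection probability has limit superior at most $\alpha$ along every sequence of tables that satisfies Condition \ref{cond} and Neyman's null.

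For constants $b,\Delta\ge0$, consider the prior distribution
\begin{equation}\label{eq:prior}
Y_{ijk}=\varepsilon_{ij}+\sqrt b\,(G_{ik}-\bar G_{\cdot k})+\eta_k .
\end{equation}
Here $\varepsilon_{ij}$ and $G_{ik}$ are $N(0,1)$, $\eta_k$ is $N(0,\,b/t+\Delta t^{-3/2})$, and all these variables are independent.

\begin{thm}\label{thm:bayes}
The power of any valid test, averaged over (\ref{eq:prior}), is at most
\[
\Phi\left(\frac{\Delta}{\sqrt2\,(1+b)}-z_\alpha\right)+o(1).
\]
Both tests of Section 5 attain this bound.
\end{thm}

The case $b=0$ gives optimality against additive Gaussian alternatives. If $b>0$ and $\Delta=0$, then $\delta$ grows like $b\sqrt t$, and still no valid test has average power above $\alpha+o(1)$.

\section{An example}

Let $t=2^K$, and let $x$ be a vector of $t$ signs with sum zero. Consider $Y_{ijk}=r_i+c_j+a_kx_ix_j$, where the average of $a_k^2$ is one. Neyman's null holds, and Fisher's null holds if all $a_k=1$. Here $\beta=0$, $s_k=a_k^2$ and $\psi=1$. By (\ref{eq:level}), the limiting level of the $F$ test is $\Phi(-z_\alpha/\sqrt{\gamma+\iota})$, where $\gamma$ is the average of $a_k^4$. Table \ref{tab} evaluates this formula.

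\begin{table}[htbp]
\centering\small
\caption{Limiting Type I error at nominal level $0.05$}\label{tab}
\begin{tabular}{l|cc|c}
\hline
 & \multicolumn{2}{c|}{$F$ test} & Corrected test\\
Multipliers $a_k$ & cyclic or uniform square & table of $\{0,1\}^K$ & any square\\ \hline
All equal to 1 & 0.05 & 0.12 & 0.05\\
One half $\sqrt2$, the rest 0 & 0.12 & 0.17 & 0.05\\
One eighth $\sqrt8$, the rest 0 & 0.28 & 0.29 & 0.05\\ \hline
\end{tabular}
\end{table}

\section{Concluding Remarks}

Treating the potential outcomes as a complete factorial table has led to the limiting distribution of the $F$ statistic in a Latin square, to a valid test of Neyman's hypothesis, and to the best conservative estimate of error.

Theorem \ref{thm:error} and the exactness under Fisher's null hold for fixed $t$. The other results are asymptotic, and we have not established how accurate they are for the small squares common in practice. Further questions include (i) rates of convergence, (ii) replacing Condition \ref{cond} by finitely many moments, and (iii) extensions to Graeco-Latin squares and other orthogonal arrays.

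\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Each cell receives each treatment with probability $1/t$, so $\E U_k=0$. Let $k\ne l$. Two distinct cells in a common row or column never both receive $k$, and they receive $(k,l)$ with probability $1/\{t(t-1)\}$. Two cells in different rows and columns receive $(k,k)$ with probability $1/\{t(t-1)\}$, and $(k,l)$ with probability $(t-2)/\{t(t-1)^2\}$.

The matrices $e_k$ have zero row and column sums. Hence, for any $k$ and $l$, the sum of $e_k(u)e_l(u')$ over ordered pairs of cells is $-2\langle e_k,e_l\rangle$ for pairs of the first kind and $\langle e_k,e_l\rangle$ for pairs of the second kind. Adding the contribution $|e_k|^2/t$ of identical cells when $k=l$ gives the covariance formula.

Main effects and two-factor interactions sum to zero over any Latin square. So the random part of the total of $g^{\obs}$ is $\sum_kU_k$ computed from the table $D^g$. Its variance follows from the covariance formula, because $\sum_kD^g_{ijk}=0$.
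\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ems}]
We have
\begin{equation}\label{eq:sst}
\SST=t\sum_k\tau_k^2+2\sum_k\tau_kU_k+\frac1t\sum_kU_k^2-\frac1{t^2}\Big(\sum_kU_k\Big)^2 .
\end{equation}
Lemma \ref{lem:cov} gives $\E\sum_kU_k^2=(t|A|^2+|D|^2)/(t-1)$ and $\E(\sum_kU_k)^2=t(t-1)\sigma_D^2$. This proves the first formula.

The residuals of $y$ are those of $f^{\obs}$, so
\begin{equation}\label{eq:sse}
\SSE=|f^{\obs}|^2-W,\qquad W=|f^{\obs}-R|^2 .
\end{equation}
Here $W$ is the sum of the sums of squares of $f^{\obs}$ for the mean, rows, columns and treatments. The first of these has expectation $(1-1/t)\sigma_D^2$. The randomization treats the three factors symmetrically, so the first formula gives the other three. Thus
\begin{equation}\label{eq:W}
\E W=(1-1/t)\sigma_D^2+(t-1)\{\sigma_A^2+\sigma_B^2+\sigma_C^2+3(1-2/t)\sigma_D^2\}.
\end{equation}
Subtracting this from $\E|f^{\obs}|^2=(t-1)^2(\sigma_A^2+\sigma_B^2+\sigma_C^2)+(t-1)^3\sigma_D^2/t$ gives the second formula.
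\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}]
Part (i) follows from Lemma \ref{lem:ems}. For the rest, we construct two priors on tables that give the data the same distribution.

Under the first prior, $Y_{ijk}=\mu+D_{ijk}$. Here $D$ is the three-factor interaction of a table of independent $N(0,1)$ variables, and $\mu$ is an independent $N(0,t^{-3})$ variable. The prior mean of $V$ is $1-2/t$. For two observed cells, let $J_1,J_2,J_3$ indicate that they have the same row, column and treatment respectively, and let $J_0$ indicate that they are the same cell. In a Latin square, the product of any two of $J_1,J_2,J_3$ is $J_0$. Given $L$, the data are therefore centered Gaussian with covariance
\[
t^{-3}+\prod_{a=1}^3(J_a-1/t)=(1-3/t)J_0+(J_1+J_2+J_3)/t^2 .
\]

Under the second prior, $Y_{ijk}=\varepsilon_{ij}+\xi_i+\xi'_j+\xi''_k$. The variables are independent and centered Gaussian, with variance $1-3/t$ for $\varepsilon_{ij}$ and $t^{-2}$ for the others. The table is additive, the prior mean of $V$ is $1-3/t$, and the data have the same distribution as before.

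So $\hat V$ has the same overall mean under both priors. This mean is at least $1-2/t$ by the first prior and at most $\kappa(1-3/t)$ by the second. Both remaining claims follow.
\end{proof}

\medskip\noindent\textbf{Patterns.}
The limit theorem is proved by the method of moments. View the base square as a set of $t^2$ triples (row, column, symbol). Two triples that agree in two coordinates are equal. For a table $g$ and a triple $\ell$, let $g[\ell]$ be the entry of $g$ at the image of $\ell$ under the three random permutations.

The \emph{pattern} $P$ of a list $(\ell_1,\dots,\ell_n)$ consists of the three partitions of the \emph{positions} $1,\dots,n$ according to equality of rows, of columns and of symbols. Let $N(P)$ be the number of lists with pattern $P$; we call these lists its \emph{realizations}. Let $\nu$ be the total number of blocks in the three partitions, and $\lambda$ the number of blocks of size one.

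A \emph{labeling} gives each block a label in $\{1,\dots,t\}$, and so selects an entry of $g$ for each position. Let $g^\circ(P)$ be the average, over all $t^\nu$ labelings, of the product of these $n$ entries.

\medskip\noindent\textbf{Lemma A.1.} \emph{Fix $n$ and suppose that $\|g\|_n$ is bounded. For any realization of $P$,
\[
\E\prod_{a=1}^ng[\ell_a]=g^\circ(P)+O(1/t),\qquad g^\circ(P)=O(1).
\]
If $g=e$ and no symbol block has size one, then the expectation is also $O(t^{-\lambda/2})$.}

\begin{proof}
The expectation is the average of the product over those labelings in which distinct blocks of the same partition have distinct labels. There are $t^\nu(1+O(1/t))$ such labelings. By inclusion--exclusion, the sum over them is a linear combination of the unrestricted sums $t^{\nu(P')}g^\circ(P')$. Here $P'$ ranges over the triples of partitions obtained from $P$ by merging blocks. The coefficients do not depend on $t$, and $P$ itself has coefficient one.

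Under an unrestricted random labeling, each of the $n$ entries is a uniformly chosen entry of $g$. H\"older's inequality gives $|g^\circ(P')|\le\|g\|_n^n$, which proves the first statement.

If $P'$ has a row or column block of size one, summing over its label shows that $e^\circ(P')=0$. Otherwise each of the $\lambda$ singleton blocks has been merged with another block, so $\nu(P')\le\nu-\lambda/2$. This proves the second statement.
\end{proof}

Call a pattern on $2m$ positions \emph{admissible} if it has a realization in which, for each $a\le m$, the triples $\ell_{2a-1}$ and $\ell_{2a}$ are distinct and have the same symbol. Call it \emph{connected} if any two positions are joined by a chain in which consecutive positions share a block. Four connected patterns with $m=2$ are \emph{exceptional}:
\begin{itemize}
\item two \emph{repeated pairs}, in which $\{\ell_3,\ell_4\}=\{\ell_1,\ell_2\}$ in one of the two orders; each has $N(P)=t^2(t-1)$;
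\item two \emph{intercalate patterns}, in which the symbol partition is $12|34$, and the row and column partitions are $13|24$ and $14|23$ in one of the two orders; each has $N(P)=4I$.
\end{itemize}
A realization of an exceptional pattern is determined by two of its triples lying in any one of its rows, columns or symbols, or, for a repeated pair, by $\ell_1$ and $\ell_2$. It follows that any given row, column or symbol occurs in $O(t^2)$ realizations.

Let $v(g)$ denote (\ref{eq:v}) with $g$ in place of $e$, so that $v=v(e)$. Direct summation shows that $g^\circ(P)=t^{-5}\sum_k|g_k|^4$ for a repeated pair, and $g^\circ(P)=t^{-6}\sum_{k,l}\tr(g_kg_l'g_kg_l')$ for an intercalate pattern. Hence, when $\|g\|_4$ is bounded,
\begin{equation}\label{eq:exc}
t^{-3}\sum_{P\text{ exceptional}}N(P)\,g^\circ(P)=v(g)+O(1/t).
\end{equation}

The next lemma is the main step.

\medskip\noindent\textbf{Lemma A.2.} \emph{In any Latin square, every connected admissible pattern on $2m$ positions that is not exceptional satisfies
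\[
N(P)\,t^{-\lambda/2}\le t^{(3m-1)/2}.
\]}

\begin{proof}
Order the positions in some way and choose their triples one at a time. A block is \emph{new} at a position if it contains that position and no earlier one. A position with three new blocks has at most $t^2$ choices, and one with two new blocks has at most $t$. Any other position has at most one choice, since two coordinates determine a triple.

Let $d=\sum|\text{size}-2|$, the sum being over all blocks. Each partition contributes an even number to $d$, because its block sizes add to $2m$. Also $6m-2\nu=\sum(\text{size}-2)=d-2\lambda$, so $\nu=3m+\lambda-d/2$.

Call an ordering \emph{linked} if each position after the first shares a block with an earlier one. Since $P$ is connected, any linked initial segment extends to a linked ordering. In such an ordering, let $n_j$ count the positions after the first that have $j$ new blocks. Then $\nu=3+2n_2+n_1$ and $N(P)\le t^{2+n_2}$. Therefore
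\begin{equation}\label{eq:count}
N(P)\,t^{-\lambda/2}\le t^{(3m+1-n_1)/2-d/4}.
\end{equation}
This proves the lemma when $d\ge4$, which includes the case $m=1$.

\emph{The case $d=2$.} By (\ref{eq:count}), it suffices to find a linked ordering with $n_1\ge1$. Two of the three partitions have all blocks of size two. Together they divide the positions into alternating cycles. We call the blocks of the remaining partition \emph{third blocks}.

Suppose that some cycle has length at least four. Adjacent positions on it carry distinct triples, so they cannot share a third block. There are two possibilities.
\begin{itemize}
\item No two positions on the cycle share a third block. Begin the ordering by going once around the cycle. At its last position, only the third block is new.
\item Two non-adjacent positions on the cycle share a third block. Begin the ordering with an arc from one to the other. At the end of this arc, only the block that continues the cycle is new.
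\end{itemize}
In both cases $n_1\ge1$.

Suppose instead that all cycles have length two. The two positions of each cycle then carry the same triple, and different cycles can be joined only by third blocks. Connectedness forces a single third block of size $2m$, so $2m-2=d=2$. Positions 1 and 2 carry distinct triples with the same symbol, so this block is a symbol block. Hence $P$ is a repeated pair, which is excluded.

\emph{The case $d=0$.} Now $\lambda=0$, and the $3m$ blocks are the edges of a connected graph on the positions. Take a rooted spanning tree, and order the positions so that children precede their parents. Each of the $2m-1$ positions other than the root has at least one new block, namely the edge to its parent. A position with $j\ge1$ new blocks has at most $t^{j-1}$ choices, so
\[
N(P)\le t^{3m-(2m-1)}=t^{m+1}.
\]
This suffices when $m\ge3$. When $m=2$, the symbol partition is $12|34$. Two positions that share two blocks share all three, which would make $\ell_1=\ell_2$. The three partitions are thus distinct, and $P$ is an intercalate pattern, which is excluded.
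\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: bounds on $v$.} For square matrices $M$ and $H$, we claim that
\[
-\tfrac12|M|^2|H|^2\le\tr(MH'MH')\le|M|^2|H|^2 .
\]
This is a form of a known bound on partial transposes (Rana 2013). By the singular value decomposition, we may take $M$ diagonal with entries $\rho_i\ge0$. The trace is then $\sum_{i,j}\rho_i\rho_jH_{ij}H_{ji}$. The diagonal terms are nonnegative, with $\rho_i^2\le|M|^2$. For $i\ne j$, we have $\rho_i\rho_j\le|M|^2/2$ and $|H_{ij}H_{ji}|\le(H_{ij}^2+H_{ji}^2)/2$. The claim follows.

Thus $-\bar s^2/2\le\psi\le\bar s^2$. Since $\bar s^2\le t^{-1}\sum_ks_k^2$ and $0\le\iota\le1$, the bounds on $v$ follow. Under Condition \ref{cond}, $\|e\|_q\le4\|f\|_q$ is bounded for each $q$. So $v$ is bounded away from zero and infinity.

\emph{Step 2: the quadratic statistic.} Let
\[
T=\sum_kU_k^2-|e^{\obs}|^2=\sum e[\ell]\,e[\ell'],
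\]
where the last sum is over ordered pairs of distinct triples with the same symbol. Fix $m$. Then $\E T^m$ is a sum over the admissible patterns on $2m$ positions, whose number is bounded. By Lemma A.1, the pattern $P$ contributes $O(N(P)t^{-\lambda/2})$.

Split $P$ into its connected components, each of which is admissible. The count $N(P)$ is at most the product of the counts of the components, and $\lambda$ is additive. An exceptional component has two pairs of positions and at most $t^3$ realizations. By Lemma A.2, the contribution of $P$ is $O(t^{(3m-1)/2})$ unless all its components are exceptional.

In the remaining case $m$ is even. The pattern is specified by one of the $(m-1)!!$ perfect matchings of the $m$ pairs, together with an exceptional pattern for each matched couple of pairs. Choose a realization of each component separately. The number of choices in which two components share a row, column or symbol is $O(t^{3m/2-1})$. So $N(P)$ is the product of the counts of the components, up to $O(t^{3m/2-1})$. Moreover, $e^\circ(P)$ is the product of the corresponding averages of the components. By Lemma A.1 and (\ref{eq:exc}),
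\[
\E\,(T/t^{3/2})^m=1\{m\text{ even}\}\,(m-1)!!\,v^{m/2}+O(t^{-1/2}).
\]
These are normal moments, so $T/\sqrt{t^3v}$ converges in distribution to $N(0,1)$.

\emph{Step 3: the mean squares.} Apply Lemma \ref{lem:cov} to the tables with entries $e_{ijk}^2$ and $f_{ijk}^2$. This gives
\[
|e^{\obs}|^2=t^2\bar s+O_P(t),\qquad |f^{\obs}|^2=t^2(\bar s+\beta)+O_P(t).
\]
By (\ref{eq:W}), $W=O_P(t)$. So (\ref{eq:sse}) gives $\MSE=\bar s+\beta+O_P(1/t)$.

The last term of (\ref{eq:sst}) is $O_P(1)$. Also $\max_ks_k\le(\sum_ks_k^4)^{1/4}\le t^{1/4}\|e\|_8^2$. By Lemma \ref{lem:cov},
\[
\var\Big(\sum_k\tau_kU_k\Big)=O\Big(t\max_ks_k\sum_k\tau_k^2\Big)=O(t^{3/4}).
\]
Hence $\SST=\sqrt t\,\delta+t\bar s+T/t+o_P(\sqrt t)$, and
\[
\sqrt t\,(\MST-\MSE)=\delta-\sqrt t\,\beta+T/t^{3/2}+o_P(1).
\]
Step 2 now gives the limit law. Finally, $F_\alpha=1+z_\alpha\sqrt{2/t}+o(t^{-1/2})$, which gives (\ref{eq:level}).
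\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:neyman} and \ref{cor:fisher}]
When $\delta=0$, the argument of $\Phi$ in (\ref{eq:level}) is negative, so the limiting level is at most $1/2$. For the converse, take $Y_{ijk}=a_kx_ix_j$, where $x$ has bounded entries, sum zero and $|x|^2=t$. Let $a_k^2=1/\epsilon$ for $\lceil\epsilon t\rceil$ treatments, and let $a_k=0$ for the rest. Then $\beta=0$, $\bar s\to1$ and $v\ge1/\epsilon$. The level is at least $\Phi(-z_\alpha\sqrt{2\epsilon})+o(1)$, and $\epsilon>0$ is arbitrary.

Under Fisher's null, $e_k=A$ for all $k$. So $\beta=\delta=0$ and $v=2\bar s^2(1+\iota\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
\emph{Step 1: the limit of $\hat v$.} For an array $X$ indexed by cells, let $Q(X)$ be $t^{-3}$ times the sum of the product of the four entries of $X$, over all realizations in $L$ of the exceptional patterns. Then $\hat v=Q(R)$.

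By Lemma A.1 and (\ref{eq:exc}), $\E Q(f^{\obs})=v(f)+O(1/t)$. Consider two realizations in the base square. If they share no row, column or symbol, Lemma A.1 shows that their products have covariance $O(1/t)$. The other $O(t^5)$ pairs of realizations have bounded covariance. Thus $\var\,Q(f^{\obs})=O(1/t)$.

A cell occupies a given position in at most $t-1$ realizations of an exceptional pattern. So H\"older's inequality gives
\[
|Q(R)-Q(f^{\obs})|=O\big(\|R-f^{\obs}\|_4\,(\|R\|_4+\|f^{\obs}\|_4)^3\big).
\]
Now $\|R-f^{\obs}\|_2^2=W/t^2=O_P(1/t)$. Since $\E\|f^{\obs}\|_q^q=\|f\|_q^q$, Jensen's inequality gives $\|R-f^{\obs}\|_8\le5\|f^{\obs}\|_8=O_P(1)$. By the interpolation inequality $\|\cdot\|_4\le\|\cdot\|_2^{1/3}\|\cdot\|_8^{2/3}$, we conclude that $\hat v=v(f)+o_P(1)$.

In the same way, $v(f)-v(e)=O(\|f-e\|_4)$, and $\|f-e\|_2^2=\beta$. Therefore $\hat v-v\to0$ in probability whenever $\beta\to0$.

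\emph{Step 2: the corrected test.} Passing to subsequences, we may assume that $\sqrt t\,\beta$ is bounded or tends to infinity. In the first case, Step 1 and Theorem \ref{thm:clt} show that $Z-(\delta-\sqrt t\,\beta)/\sqrt v$ converges to $N(0,1)$, which gives (\ref{eq:power}). In the second case, $Z\le0$ with probability tending to one, and (\ref{eq:power}) also tends to zero.

\emph{Step 3: the Fisherian version.} Exactness under Fisher's null is the usual property of a randomization test. The reference distribution is that of $Z$ under the imputed table $Y^*_{ijk}=y_{ij}$, which satisfies Fisher's null. For this table,
\[
\|f^*\|_q\le4\big(\|f^{\obs}\|_q+\max_k|\tau_k|\big),\qquad
\bar s^*=t^{-2}(\SSE+\SST)=\bar s+\beta+o_P(1).
\]
Fix $\epsilon>0$. By Markov's inequality, there are constants $M_q$ such that $\P(\|f^*\|_q>M_q)\le\epsilon2^{-q}$ for all $t$ and all integers $q\ge1$. So for large $t$, with probability at least $1-2\epsilon$, the imputed table lies in a class defined by these moment bounds and a fixed positive lower bound on $\bar s^*$.

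Step 2 applies to every sequence of tables from this class, and therefore holds uniformly over the class. Hence the reference distribution converges in probability to $N(0,1)$. Its critical value converges in probability to $z_\alpha$, and (\ref{eq:power}) follows as in Step 2.

The same argument applies to the statistic $\sqrt t\,(\MST/\MSE-1)$. When $\iota\to0$, its reference distribution converges to $N(0,2)$ by Theorem \ref{thm:clt}. This proves the remark after Theorem \ref{thm:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bayes}]
Use the indicators from the proof of Theorem \ref{thm:error}. Under (\ref{eq:prior}) and given $L$, the data are centered Gaussian with covariance
\[
J_0+b(J_0-J_3/t)+(b/t+\Delta t^{-3/2})J_3=(1+b)J_0+\Delta t^{-3/2}J_3 .
\]
They therefore have the same distribution as under the additive prior $\Pi_\Delta$ given by
\[
Y_{ijk}=\sqrt{1+b}\,\varepsilon_{ij}+\eta_k^*,
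\]
where the $\eta_k^*$ are independent $N(0,\Delta t^{-3/2})$ variables.

Tables drawn from $\Pi_0$ satisfy Neyman's null. They also satisfy Condition \ref{cond} almost surely, because each sample moment of the $t^2$ errors has variance $O(t^{-2})$. By Fatou's lemma, a valid test has average level at most $\alpha+o(1)$ under $\Pi_0$.

The likelihood ratio of $\Pi_\Delta$ to $\Pi_0$ is a nondecreasing function of $t\sum_k\hat Y_k^2/(1+b)$. This statistic has a $\chi^2_t$ distribution under $\Pi_0$. Under $\Pi_\Delta$, it is $1+\Delta/\{(1+b)\sqrt t\}$ times a $\chi^2_t$ variable. The Neyman--Pearson lemma and the normal approximation to $\chi^2_t$ give the bound.

Under $\Pi_\Delta$ we have $\beta=0$. In probability, $\delta\to\Delta$ and $s_k=\bar s\to1+b$. Also $\psi\to0$ in probability, because $\E\,\tr\{(AA')^2\}=O(t^3)$. So $v\to2(1+b)^2$. Applying Theorem \ref{thm:test} along almost surely convergent subsequences, and then bounded convergence, shows that both tests attain the bound.
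\end{proof}

\section*{References}
\small
\begin{description}

\item Akritas, M. G. and Papadatos, N. (2004), ``Heteroscedastic One-Way ANOVA and Lack-of-Fit Tests,'' \emph{Journal of the American Statistical Association}, 99, 368--382.

\item Chattopadhyay, A. and Imbens, G. W. (2024), ``Neymanian Inference in Randomized Experiments,'' arXiv:2409.12498.

\item Chung, E. and Romano, J. P. (2013), ``Exact and Asymptotically Robust Permutation Tests,'' \emph{The Annals of Statistics}, 41, 484--507.

\item Cox, D. R. (1958), ``The Interpretation of the Effects of Non-Additivity in the Latin Square,'' \emph{Biometrika}, 45, 69--73.

\item Dasgupta, T., Pillai, N. S. and Rubin, D. B. (2012), ``Causal Inference from $2^k$ Factorial Designs Using the Potential Outcomes Model,'' arXiv:1211.2481. Published version: \emph{Journal of the Royal Statistical Society, Series B}, 77 (2015), 727--753.

\item Ding, P. and Dasgupta, T. (2018), ``A Randomization-Based Perspective on Analysis of Variance: A Test Statistic Robust to Treatment Effect Heterogeneity,'' \emph{Biometrika}, 105, 45--56.

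\item Kwan, M., Sah, A. and Sawhney, M. (2022), ``Large Deviations in Random Latin Squares,'' \emph{Bulletin of the London Mathematical Society}, 54, 1420--1438.

\item Loh, W.-L. (1996), ``A Combinatorial Central Limit Theorem for Randomized Orthogonal Array Sampling Designs,'' \emph{The Annals of Statistics}, 24, 1209--1224.

\item Mukerjee, R., Dasgupta, T. and Rubin, D. B. (2018), ``Using Standard Tools from Finite Population Sampling to Improve Causal Inference for Complex Experiments,'' \emph{Journal of the American Statistical Association}, 113, 868--881.

\item Neyman, J., with Iwaszkiewicz, K. and Ko{\l}odziejczyk, S. (1935), ``Statistical Problems in Agricultural Experimentation'' (with discussion), \emph{Supplement to the Journal of the Royal Statistical Society}, 2, 107--180.

\item Rana, S. (2013), ``Negative Eigenvalues of Partial Transposition of Arbitrary Bipartite States,'' \emph{Physical Review A}, 87, 054301.

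\item Sabbaghi, A. and Rubin, D. B. (2014), ``Comments on the Neyman--Fisher Controversy and Its Consequences,'' \emph{Statistical Science}, 29, 267--284.

\item Shi, L. and Ding, P. (2022), ``Berry--Esseen Bounds for Design-Based Causal Inference with Possibly Diverging Treatment Levels and Varying Group Sizes,'' arXiv:2209.12345.

\item Welch, B. L. (1937), ``On the $z$-Test in Randomized Blocks and Latin Squares,'' \emph{Biometrika}, 29, 21--52.

\item Wilk, M. B. and Kempthorne, O. (1957), ``Non-Additivities in a Latin Square Design,'' \emph{Journal of the American Statistical Association}, 52, 218--236.

\item Wu, J. and Ding, P. (2021), ``Randomization Tests for Weak Null Hypotheses in Randomized Experiments,'' \emph{Journal of the American Statistical Association}, 116, 1898--1913.

\end{description}

\end{document}
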